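\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title[Series of dilated functions and a two-point inequality]{\bf Convergence of series of dilated functions \\ by way of a two-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aistleitner, Berkes, Seip, and Weber found sharp conditions for the norm and almost everywhere convergence of series of dilates of a function with Fourier coefficients $\mathcal{O}(j^{-\alpha})$, $1/2<\alpha<1$. We give a short proof of their three theorems, with smaller constants. No bound for GCD sums is assumed: all the required norm estimates follow from an induction over the primes, whose single step is an inequality in two real variables.
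\end{abstract}

\maketitle

\section{Introduction}

If $f(x)=\sin 2\pi x$ and $\sum c_k^2<\infty$, then the series
\begin{equation}\label{fkx}
\sum_{k=1}^\infty c_k f(kx)
\end{equation}
converges in $L^2(0,1)$ and, as Carleson~\cite{carleson} proved, almost everywhere. For rougher periodic functions both conclusions may fail, and one asks how much more must be demanded of the coefficients. The same question arises for
\begin{equation}\label{fnkx}
\sum_{k=1}^\infty c_k f(n_kx),
\end{equation}
with arbitrary distinct positive integers $n_1,n_2,\dots$. We consider it for the class $C_\alpha$, $1/2<\alpha<1$, of real functions
$$
f(x)\sim\sum_{j=1}^\infty (a_j\sin 2\pi jx+b_j\cos 2\pi jx), \qquad |a_j|+|b_j|=\mathcal{O}(j^{-\alpha}).
$$
The model example is
$$
f_\alpha(x)=\sum_{j=1}^\infty \frac{\sin 2\pi jx}{j^\alpha}.
$$

Improving on work of Br\'emont~\cite{bremont}, Aistleitner, Berkes, Seip, and Weber~\cite{absw} determined the correct Weyl factors for this class, up to a constant in the exponent. Their main convergence results rest on eigenvalue bounds for greatest common divisor (GCD) matrices taken from \cite{abs,bs,hilber}, and their example of almost everywhere divergence rests on an approximation by independent random variables and the central limit theorem. The purpose of this paper is to prove the same theorems without these tools. We take the prime number theorem and the Hausdorff--Young inequality for granted; the rest is elementary.

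The theorems are stated in Section~\ref{results}. Section~\ref{background} compares our argument with earlier ones and records the origin of its ideas. The norm estimates are established in Section~\ref{aux}, and the theorems are deduced in Section~\ref{proofs}.

\section{Results}\label{results}

We fix $\alpha\in(1/2,1)$. Coefficients are real, and the $n_k$ are distinct positive integers in any order. The letter $p$ denotes a prime, and $p_1<p_2<\cdots$ is the sequence of all primes. We write $\|\cdot\|$ for the norm of $L^2(0,1)$ and $|A|$ for the Lebesgue measure of a set $A$. For $x\ge e^e$ we put
$$
\psi_1(x)=\frac{(\log x)^{1-\alpha}}{\log\log x},\qquad \psi_2(x)=\frac{(\log x)^{1-\alpha}}{(\log\log x)^{\alpha}},
$$
and for smaller $x$ we give both functions the value $1$. Both are eventually increasing.

\begin{theorem}\label{th1}
Let $f\in C_\alpha$. If
\begin{equation}\label{cond1}
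\sum_{k=1}^\infty c_k^2\, e^{K\psi_1(k)}<\infty
\end{equation}
for some
$$
K>K_1:=\frac{2}{1-\alpha}+\frac{4}{\sqrt{2\alpha-1}},
$$
then \eqref{fkx} converges in $L^2$ and almost everywhere. In the opposite direction, there is a sequence $(c_k)$ which satisfies \eqref{cond1} for all $K<1/(1-\alpha)$ and for which \eqref{fkx}, with $f=f_\alpha$, diverges in $L^2$.
\end{theorem}

\begin{theorem}\label{th2}
Let $f\in C_\alpha$. If
\begin{equation}\label{cond2}
\sum_{k=1}^\infty c_k^2\, e^{K\psi_2(k)}<\infty
\end{equation}
for some
$$
K>K_2:=\frac{2}{1-\alpha}+5\sqrt{1+|\log(2\alpha-1)|},
$$
then \eqref{fnkx} converges in $L^2$ and almost everywhere. In the opposite direction, whenever
\begin{equation}\label{smallK}
0<K<\frac{1}{1-\alpha}\left(\frac{2\alpha-1}{2\alpha\log 2}\right)^{1-\alpha},
\end{equation}
there are a sequence $(c_k)$ satisfying \eqref{cond2} and an increasing sequence $(n_k)$ for which \eqref{fnkx}, with $f=f_\alpha$, diverges in $L^2$ and diverges almost everywhere.
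\end{theorem}

In \cite[Theorems 1 and 2]{absw}, convergence is obtained for
\begin{equation}\label{oldK}
K=\frac{3}{1-\alpha}+\frac{4}{\sqrt{2\alpha-1}}\qquad\text{and}\qquad K=\frac{6}{1-\alpha}+7\left(|\log(2\alpha-1)|^{1/2}+1\right),
\end{equation}
respectively. These values exceed $K_1$ and $K_2$ for every $\alpha$, so the original theorems are contained in those above. The range \eqref{smallK} is the one indicated in \cite{absw} after the proof of Theorem~2.

The remaining result, \cite[Theorem 3]{absw}, involves the arithmetic weights $\sigma_s(k)=\sum_{d|k}d^s$.

\begin{theorem}\label{th3}
If $f\in C_\alpha$ and $\sum_k c_k^2\sigma_{1-2\alpha+\ve}(k)<\infty$ for some $\ve>0$, then \eqref{fkx} converges in $L^2$. In the opposite direction, there is a sequence $(c_k)$ such that $\sum_k c_k^2\sigma_{-\alpha}(k)^\beta<\infty$ for all $0<\beta<1$, while \eqref{fkx}, with $f=f_\alpha$, diverges in $L^2$.
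\end{theorem}

\section{GCD matrices and the role of two-point inequalities}\label{background}

Arithmetic enters the problem through the identity
\begin{equation}\label{gram}
\int_0^1 f_\alpha(mx)f_\alpha(nx)\,dx=\frac12\sum_{im=jn}(ij)^{-\alpha}=\frac{\zeta(2\alpha)}{2}\,\frac{\gcd(m,n)^{2\alpha}}{(mn)^\alpha},
\end{equation}
which is essentially due to Mikol\'as~\cite{mikolas}. It follows from Parseval's formula, since the solutions $(i,j)$ of $im=jn$ are the multiples of $(n,m)/\gcd(m,n)$. Estimating a sum of $N$ dilates therefore amounts to estimating the largest eigenvalue of a GCD matrix.

For the integers $1,\dots,N$ this was done by Hilberdink~\cite{hilber}. Estimates with arithmetic weights, and another proof of the first half of Theorem~\ref{th3}, were given by Weber~\cite{weber}. The case of $N$ arbitrary integers is harder, because nothing is known about their prime factors. Aistleitner, Berkes, and Seip~\cite{abs}, following G\'al~\cite{gal}, transform the given set into a divisor closed one, estimate the resulting GCD sum, and then pass from sums to eigenvalues. Bondarenko and Seip~\cite{bs} add a reduction to square-free numbers and a structure theorem for extremal sets. Their method is the source of the second constant in \eqref{oldK}; for later work on the endpoint $\alpha=1/2$, see \cite{bt,hm}.

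The simplest earlier approach to Theorem~\ref{th2} that we know is that of Lewko and Radziwi{\l}{\l}~\cite{lr}, who derive the eigenvalue bound from high moments of a random Euler product. Their moment estimate contains a term of order $1/(2\alpha-1)$. It leads to a constant which grows like a power of this quantity as $\alpha\to1/2$, and so does not give the second constant in \eqref{oldK} on the whole range of $\alpha$. Nor does a bound for arbitrary integers give the smaller exponent $\psi_1$ of Theorem~\ref{th1}.

We leave the set of integers as it is and compute no moments. At each prime $p$ we merely separate the integers in which $p$ has an even exponent from those in which it has an odd exponent. This reduces all three theorems to upper bounds for $u^2+v^2+4p^{-\alpha}uv$. For Theorem~\ref{th2} we measure the coefficients in $\ell^q$, with $q$ slightly less than $2$, so that the number of terms appears only in a final use of H\"older's inequality.

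Proving a norm inequality on two points and extending it one coordinate at a time is the method of Bonami~\cite{bonami} and Beckner~\cite{beckner}. In the setting of GCDs, the closest precedent is the work of Green and Walker~\cite{gw}, based on that of Koukoulopoulos and Maynard~\cite{km}. To study pairs with a large GCD, they too argue by induction on the number of primes, and their Lemma~2.1 concerns the kernel $\lambda^{|i-j|}$ tested on $\ell^q$ with $q<2$. What we add is the splitting by parity, together with a two-point inequality which remains accurate as $q\to2$.

Our counterexamples are built on the divisors of $p_1\cdots p_r$, as are those of \cite{absw}; examples of this kind go back to \cite{gal}. As in \cite{absw}, we use widely separated dilates of these sets to get almost everywhere divergence. However, we keep track of only one level set of each block. Spreading such a set by measure preserving maps is a device familiar from the work of Stein~\cite{stein} and Sawyer~\cite{sawyer}. Finally, the passage from norm estimates to almost everywhere convergence is the classical Rademacher--Menshov argument, which is also used in \cite{absw}.

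\section{Auxiliary results}\label{aux}

The first lemma is the basis of all our convergence results.

\begin{lemma}\label{product}
Let $0<q\le2$, and let $w_p\ge1$ and $\eta_p\ge0$ be numbers such that $\sum_p\eta_p<\infty$ and
\begin{equation}\label{local}
u^2+v^2+4p^{-\alpha}uv\le(1+\eta_p)\,(u^q+w_pv^q)^{2/q}
\end{equation}
for all primes $p$ and all $u,v\ge0$. Put $W(n)=\prod_{p|n}w_p$. Then for $f\in C_\alpha$ and every finitely supported $c:\N\to\R$,
$$
\Big\|\sum_n c(n)f(nx)\Big\|^2\ll\exp\Big(\sum_p\eta_p\Big)\Big(\sum_n|c(n)|^q\,W(n)\Big)^{2/q},
$$
where the implied constant depends only on $\alpha$ and $f$.
\end{lemma}

\begin{proof}
Let $D_j$ be the isometry of $\ell^2(\N)$ which moves the entry in position $n$ to position $jn$. For square-free $P$ put
$$
T_P=\sum_{d|P}d^{-\alpha}D_d=\prod_{p|P}(1+p^{-\alpha}D_p).
$$
The $m$th Fourier coefficients of $\sum_n c(n)f(nx)$ are $\ll\sum_{jn=m}j^{-\alpha}|c(n)|$. Every $j$ is uniquely a square times a square-free number, so Parseval's formula and the triangle inequality give
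\begin{equation}\label{parseval}
\Big\|\sum_n c(n)f(nx)\Big\|\ll\Big\|\sum_{b\ge1}b^{-2\alpha}D_{b^2}\sum_{d\text{ square-free}}d^{-\alpha}D_d|c|\Big\|_{\ell^2}\le\zeta(2\alpha)\sup_P\big\|T_P|c|\big\|_{\ell^2}.
\end{equation}
Since $\prod_p(1+p^{-2\alpha})$ converges, it is enough to show that for all finitely supported $c\ge0$,
\begin{equation}\label{induction}
\|T_Pc\|_{\ell^2}^2\le B_P\,\|c\|_P^2,
\end{equation}
where
$$
B_P=\prod_{p|P}(1+p^{-2\alpha})(1+\eta_p),\qquad \|c\|_P^q=\sum_n c(n)^q\,W(\gcd(n,P)).
$$

For $P=1$ this holds because $q\le2$. Assume it for $P$, take $p\nmid P$, and put $t=p^{-\alpha}$. Write $c=c'+c''$, where $c'$ is supported on the integers in which $p$ has even exponent, and $c''$ on those in which it has odd exponent. Put $u=\|c'\|_P$ and $v=\|c''\|_P$. The operator $T_P$ preserves the parity of the exponent, and $D_p$ reverses it. Hence the two brackets in
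$$
T_{pP}c=(T_Pc'+tD_pT_Pc'')+(T_Pc''+tD_pT_Pc')
$$
have disjoint supports. By the induction hypothesis and \eqref{local},
\begin{align*}
\|T_{pP}c\|_{\ell^2}^2&\le B_P\big((u+tv)^2+(v+tu)^2\big)\\
&\le B_P(1+t^2)(u^2+v^2+4tuv)\le B_{pP}\,(u^q+w_pv^q)^{2/q}.
\end{align*}
Finally $u^q+w_pv^q\le\|c\|_{pP}^q$, since $w_p\geq 1$ and $c''$ is supported on multiples of $p$. This proves \eqref{induction} for $pP$.
\end{proof}

We shall verify \eqref{local} by means of the following inequalities.

\begin{lemma}\label{twopoint}
Let $t>0$, $u,v\ge0$, and $Q=u^2+v^2+4tuv$. Then
\begin{align}
Q&\le(1+2t)(u^2+v^2),\label{ineqa}\\
Q&\le(1+4t^2/\delta)\big(u^2+(1+\delta)v^2\big)\qquad\text{for every }\delta>0.\label{ineqb}
\end{align}
Moreover, if $\ve\ge4t$ and $q=2/(1+\ve)$, then
\begin{equation}\label{ineqc}
Q\le(1+4t^2/\delta)\,(u^q+v^q)^{2/q}\qquad\text{with}\quad\delta=\ve\Big(1+2\log\frac{\ve}{4t}\Big).
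\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from $2uv\le u^2+v^2$ and $4tuv\le(4t^2/\delta)u^2+\delta v^2$. In \eqref{ineqc} we may assume, by symmetry, homogeneity, and continuity, that $u=1$ and $0<v\le1$. Bernoulli's inequality and the bound $v^{q-2}\ge1+(2-q)\log(1/v)$ give
$$
(1+v^q)^{2/q}\ge1+(1+\ve)v^q\ge1+v^2+\ve v^2\Big(1+2\log\frac1v\Big).
$$
If $v\ge4t/\ve$, the last expression is at least $Q$. Otherwise it is at least $1+(1+\delta)v^2$, and \eqref{ineqb} applies.
\end{proof}

It remains to choose the parameters and sum over the primes.

\begin{lemma}\label{norms}
Let $f\in C_\alpha$. As $N\to\infty$ we have, uniformly in $(c_k)$ and $(n_k)$,
\begin{align}
\Big\|\sum_{k=1}^Nc_kf(kx)\Big\|^2&\ll e^{(K_1+o(1))\psi_1(N)}\sum_{k=1}^Nc_k^2,\label{norm1}\\
\Big\|\sum_{k=1}^Nc_kf(n_kx)\Big\|^2&\ll e^{(K_2+o(1))\psi_2(N)}\sum_{k=1}^Nc_k^2.\label{norm2}
\end{align}
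\end{lemma}

\begin{proof}
Write $\gamma=2\alpha-1$, $J=1+\log(1/\gamma)$, and $Y=y^{1-\alpha}/\log y$. By the prime number theorem and partial summation, as $y\to\infty$,
\begin{equation}\label{pnt}
\sum_{p\le y}p^{-\alpha}\sim\frac{Y}{1-\alpha},\qquad \sum_{p>y}p^{-2\alpha}\sim\frac{Y}{\gamma y^{\alpha}},\qquad \sum_{p>y}\frac{p^{-2\alpha}}{1+\log(p/y)}\sim\frac{Y}{y^\alpha}\int_0^\infty\frac{e^{-\gamma z}}{1+z}\,dz.
\end{equation}
The integral is at most $J$, as one sees by splitting it at $1+z=1/\gamma$. In both parts of the proof we apply Lemma~\ref{product} with $w_p=1$ and $\eta_p=2p^{-\alpha}$ for $p\le y$. By \eqref{ineqa} this choice is admissible for every $0<q\le2$.

For \eqref{norm1}, take $q=2$, $y=\log N$, and $\delta=2y^{-\alpha}/\sqrt\gamma$, so that $Y=\psi_1(N)$. For $p>y$, inequality \eqref{ineqb} allows $w_p=1+\delta$ and $\eta_p=4p^{-2\alpha}/\delta$. Then
$$
\sum_p\eta_p\sim\Big(\frac2{1-\alpha}+\frac2{\sqrt\gamma}\Big)Y.
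$$
An integer $k\le N$ has at most $y/\log y$ prime factors greater than $y$. Thus $W(k)\le e^{\delta y/\log y}=e^{2Y/\sqrt\gamma}$, and \eqref{norm1} follows.

For \eqref{norm2}, take $y=\log N\log\log N$, $\ve=4\sqrt J\,y^{-\alpha}$, and $q=2/(1+\ve)$, so that $Y\sim\psi_2(N)$. For $p>y$ we have $\ve/(4p^{-\alpha})\ge(p/y)^{1/2}>1$. Hence \eqref{ineqc} allows
$$
w_p=1,\qquad\eta_p=\frac{4p^{-2\alpha}}{\ve\,(1+\log(p/y))},
$$
and then
$$
\sum_p\eta_p\le\Big(\frac2{1-\alpha}+\sqrt J+o(1)\Big)Y.
$$
This gives \eqref{norm2}, because by H\"older's inequality
\[
\Big(\sum_{k=1}^N|c_k|^q\Big)^{2/q}\le N^\ve\sum_{k=1}^Nc_k^2=e^{4\sqrt J\,\psi_2(N)}\sum_{k=1}^Nc_k^2.\qedhere
\]
\end{proof}

We turn to the building blocks of the counterexamples. Put
$$
P_r=p_1\cdots p_r,\qquad\Lambda_r=\prod_{p|P_r}(1+p^{-\alpha}),\qquad g_r(x)=\sum_{d|P_r}f_\alpha(dx).
$$
The sum of \eqref{gram} over all divisors $m,n$ of $P_r$ factors over the primes, and we get
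\begin{equation}\label{gnorm}
\|g_r\|^2=\frac{\zeta(2\alpha)}2\prod_{p|P_r}(2+2p^{-\alpha})=\frac{\zeta(2\alpha)}2\,2^r\Lambda_r.
\end{equation}
Since $\log P_{r+1}\sim p_r\sim r\log r$, the first relation in \eqref{pnt} yields
\begin{equation}\label{Lambda}
(1-\alpha)\log\Lambda_r\sim\frac{r^{1-\alpha}}{(\log r)^\alpha}\sim\psi_1(P_{r+1}).
\end{equation}
In particular, $\Lambda_r$ grows faster than every power of $r$. We can therefore afford to lose a factor $r$ in passing from $g_r$ to one of its level sets.

\begin{lemma}\label{level}
Fix $\kappa>\alpha/(2\alpha-1)$. For all sufficiently large $r$ there is $\lambda_r\in[1,2^{\kappa r}]$ such that $\mu_r=|\{x\in[0,1]:|g_r(x)|>\lambda_r\}|$ satisfies
$$
\lambda_r^2\mu_r\gg2^r\Lambda_r/r,
$$
with an implied constant depending only on $\alpha$ and $\kappa$.
\end{lemma}

\begin{proof}
Define $s$ by $\kappa=(s-1)/(s-2)$. Then $2<s<1/(1-\alpha)$, so the coefficients $j^{-\alpha}$ belong to $\ell^{s/(s-1)}$, and the Hausdorff--Young inequality gives $f_\alpha\in L^s(0,1)$. The $L^s$ norm of $g_r$ is thus $\ll2^r$, and $\mu(\lambda)=|\{x\in[0,1]:|g_r(x)|>\lambda\}|$ satisfies $\mu(\lambda)\ll\min(1,2^{rs}\lambda^{-s})$. Consequently, the ranges $\lambda<1$ and $\lambda>2^{\kappa r}$ contribute $\mathcal{O}(2^r)$ to
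$$
\|g_r\|^2=2\int_0^\infty\lambda^2\mu(\lambda)\,\frac{d\lambda}\lambda.
$$
By \eqref{gnorm}, the range $[1,2^{\kappa r}]$ contributes $\gg2^r\Lambda_r$ for large $r$. Its measure with respect to $d\lambda/\lambda$ is $\kappa r\log2$, and the lemma follows.
\end{proof}

\section{Proofs}\label{proofs}

In this section implied constants may also depend on the fixed parameters and on the sequence $(c_k)$.

\begin{proof}[Proof of convergence in Theorem~\ref{th1}]
Choose $K'$ with $K_1<K'<K$. For an interval $I$ write $S_I(x)=\sum_{k\in I}c_kf(kx)$, and let $I_m=[2^m,2^{m+1})$. By \eqref{norm1} and \eqref{cond1},
$$
\|S_I\|^2\ll e^{K'\psi_1(2^m)}\sum_{k\in I}c_k^2\quad\text{for }I\subset I_m,\qquad\text{and}\qquad\sum_{k\in I_m}c_k^2\ll e^{-K\psi_1(2^m)}.
$$
Let $M_m(x)$ be the maximum of $|S_I(x)|$ over the initial segments $I$ of $I_m$. For $0\le\ell\le m$ let $\mathcal{D}_\ell$ be the partition of $I_m$ into intervals of length $2^\ell$. By binary expansion, an initial segment is a disjoint union of intervals, at most one from each $\mathcal{D}_\ell$. Hence
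$$
M_m\le\sum_{\ell=0}^m\Big(\sum_{I\in\mathcal{D}_\ell}S_I^2\Big)^{1/2},\qquad\text{and so}\qquad\|M_m\|\ll(m+1)\,e^{-(K-K')\psi_1(2^m)/2}.
$$
These norms are summable, so $\sum_mM_m$ converges in $L^2$ and almost everywhere. Since $|S_I|\le2\sum_{m\ge m_0}M_m$ for every finite interval $I\subset[2^{m_0},\infty)$, the series \eqref{fkx} satisfies Cauchy's criterion in both senses.
\end{proof}

\begin{proof}[Proof of divergence in Theorem~\ref{th1}]
The sets $\Delta_r=\{p_{r+1}d:\ d\mid P_r\}$, $r\ge1$, are disjoint. Put $c_k=(2^r\Lambda_r)^{-1/2}$ for $k\in\Delta_r$, and $c_k=0$ if $k$ lies in none of them. Then $\sum_{k\in\Delta_r}c_k^2=\Lambda_r^{-1}$. As $\max\Delta_r=P_{r+1}$, relation \eqref{Lambda} shows that for $0<K<1/(1-\alpha)$,
$$
\sum_kc_k^2e^{K\psi_1(k)}\le\sum_r\Lambda_r^{K(1-\alpha)-1+o(1)}<\infty.
$$
On the other hand,
$$
\sum_{k\in\Delta_r}c_kf_\alpha(kx)=(2^r\Lambda_r)^{-1/2}g_r(p_{r+1}x)
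$$
has squared norm $\zeta(2\alpha)/2$, by \eqref{gnorm}. All the inner products \eqref{gram} are positive, so a partial sum of \eqref{fkx} which contains $\Delta_1,\dots,\Delta_R$ has squared norm at least $R\,\zeta(2\alpha)/2$. The partial sums are therefore unbounded in $L^2$.
\end{proof}

\begin{proof}[Proof of convergence in Theorem~\ref{th2}]
Repeat the proof of convergence in Theorem~\ref{th1} with $f(n_kx)$, $\psi_2$, $K_2$ in place of $f(kx)$, $\psi_1$, $K_1$, using \eqref{norm2} and \eqref{cond2}.
\end{proof}

\begin{proof}[Proof of divergence in Theorem~\ref{th2}]
By \eqref{smallK} we can fix $\kappa>\alpha/(2\alpha-1)$ such that
$$
\theta:=K(1-\alpha)(2\kappa\log2)^{1-\alpha}<1.
$$
Let $\lambda_r$ and $\mu_r$, $r\ge r_0$, be given by Lemma~\ref{level}. We build the series in stages $r=r_0,r_0+1,\dots$. Stage $r$ consists of $R_r=\lceil r/\mu_r\rceil$ consecutive blocks of the form
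\begin{equation}\label{block}
\lambda_r^{-1}g_r(mx)=\sum_{d|P_r}\lambda_r^{-1}f_\alpha(mdx).
\end{equation}
The terms of a block are listed in increasing order of $d$, and each new multiplier $m$ exceeds all the integers $n_k$ used before it.

To choose the multipliers, observe that for every measurable $A\subset[0,1]$,
$$
\big|\{x\in A:\ |g_r(mx)|>\lambda_r\}\big|\longrightarrow\mu_r|A|\qquad\text{as }m\to\infty.
$$
This special case of Fej\'er's lemma is clear by periodicity when $A$ is an interval, and follows in general by approximating $A$ with finite unions of intervals. We apply it to the set $A$ of points at which no block chosen so far in stage $r$ exceeds $1$ in absolute value. If the next multiplier is large enough, the new block removes at least the proportion $\mu_r/2$ of this set. At the end of the stage its measure is thus at most
$$
(1-\mu_r/2)^{R_r}\le e^{-r/2}.
$$
These bounds are summable. Hence, for almost every $x$, every sufficiently late stage contains a block \eqref{block} of absolute value greater than $1$, and \eqref{fnkx} diverges at $x$. It also diverges in $L^2$: by the positivity of \eqref{gram}, the sum of the terms of stage $r$ has squared norm at least $R_r\lambda_r^{-2}\|g_r\|^2\ge R_r\mu_r\ge r$.

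It remains to verify \eqref{cond2}. By Lemma~\ref{level}, the number of terms in stage $r$ is
$$
2^rR_r\ll\lambda_r^2\,r^2/\Lambda_r\ll4^{\kappa r}.
$$
The first bound shows that the sum of $c_k^2$ over this stage is $\ll r^2/\Lambda_r$. The second shows that its indices satisfy $k\ll4^{\kappa r}$, so that $K\psi_2(k)\le(\theta+o(1))\log\Lambda_r$ by \eqref{Lambda}. Therefore
\[
\sum_kc_k^2e^{K\psi_2(k)}\ll\sum_{r\ge r_0}r^2\Lambda_r^{\theta-1+o(1)}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By \eqref{ineqb} with $\delta=p^{1-2\alpha+\ve}$, Lemma~\ref{product} applies with $q=2$, $w_p=1+p^{1-2\alpha+\ve}$, and $\eta_p=4p^{-1-\ve}$. Here $\sum_p\eta_p<\infty$ and $W(k)\le\sigma_{1-2\alpha+\ve}(k)$. Thus
$$
\Big\|\sum_{k=M}^Nc_kf(kx)\Big\|^2\ll\sum_{k=M}^Nc_k^2\,\sigma_{1-2\alpha+\ve}(k)
$$
for all $M\le N$, which proves convergence in $L^2$.

For the second assertion, take the sequence $(c_k)$ from the proof of divergence in Theorem~\ref{th1}. For $k\in\Delta_r$ we have $\sigma_{-\alpha}(k)\le\Lambda_{r+1}\le2\Lambda_r$, and so
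\[
\sum_kc_k^2\,\sigma_{-\alpha}(k)^\beta\le2\sum_r\Lambda_r^{\beta-1}<\infty\qquad\text{for }0<\beta<1.\qedhere
\]
\end{proof}

\end{document}
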